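\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{Sharp stability exponents for optimal transport maps\\
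beyond log-concave sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal $W_2$ stability exponents of quadratic optimal
transport for source densities bounded between positive constants on a
convex body. They are $1/4$ for maps and $1/2$ for potentials, as
opposed to $1/3$ and $1$ in the log-concave case. More generally, the
critical exponent in
\[
 \norm{T_\mu-T_\nu}_{L^2(\rho)}\le CW_p(\mu,\nu)^\theta
\]
for sources that are $\cC^\alpha$-close to uniform is
$\min\{p/(2p+2),(1+\alpha)/4\}$. In particular, one-third stability in
$W_2$ survives small $\cC^\alpha$ perturbations when $\alpha>1/3$ and
does not when $\alpha<1/3$. We also show that regularity alone is not
enough: in dimension $d\ge3$, one-third stability fails for an explicit
positive analytic density on the cube.
\end{abstract}

\section{Introduction and main results}
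\label{sec:introduction}

Let $\rho=f\dd x$ be a compactly supported probability measure on
$\R^d$, $d\ge2$. For a compactly supported target $\mu$, let
$T_\mu=\nabla\phi_\mu$ be the Brenier map from $\rho$ to $\mu$, where
$\phi_\mu$ is convex~\cite{Brenier}. Given $p\in[1,\infty]$ and
$\theta>0$, we call $\rho$ \emph{$(p,\theta)$-stable} if
\[
 \norm{T_\mu-T_\nu}_{L^2(\rho)}\le CW_p(\mu,\nu)^\theta
\]
for some $C$ and all targets $\mu$, $\nu$ in the closed unit ball. This
property does not depend on the radius of the ball and is invariant
under invertible affine changes of the source variable. It passes from
$\rho$ to its marginals, as one sees by taking targets in a subspace.

The basic class of sources in the theory consists of the densities
bounded between two positive constants on a convex body. After work of
Berman~\cite{Berman} and of Mérigot, Delalande and Chazal~\cite{MDC},
Delalande and Mérigot~\cite{DM} proved for this class a $W_1^{1/2}$
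bound for potentials and a $W_1^{1/6}$ bound for maps.
Mérigot~\cite[Theorem~3.1]{Merigot} then showed that every bounded,
compactly supported density is $(1,1/4)$-stable. The exponents $1/2$ and
$1/4$ are optimal for $W_1$.

For the larger distance $W_2$, better exponents hold under
log-concavity. The OpenAI preprint~\cite{OpenAI} treats uniform sources
on convex bodies, where the optimal exponents are $1$ for potentials
and $1/3$ for maps. The map estimate was extended by Letrouit and
Manole~\cite{LM} and by Ruan~\cite{Ruan}, and then to every log-concave
source by Wang and Wang~\cite{WW}.

Much less is known without log-concavity. Letrouit~\cite{Letrouit}
excluded exponents above $1/3$ for certain nonconvex domains. Wang and
Wang~\cite{WWreg} excluded exponents above $1/4$ for a source whose
support is unbounded and has infinitely many components. Han and
Zhu~\cite[Section~1.3]{HZ} showed that the \emph{linear} potential
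estimate can fail for a continuous density close to uniform on a square.
For the class of Delalande and Mérigot, these results leave the $W_2$
exponent anywhere in $[1/4,1/3]$ for maps and in $[1/2,1]$ for
potentials.

We close both gaps: the lower endpoints are optimal. We then describe
the transition from $1/4$ to $1/3$ in terms of the Hölder regularity of
the density, for every $W_p$. The stability estimates in this
description concern small perturbations of log-concave densities. Our
last theorem shows that this restriction cannot be dropped when $d\ge3$,
even for analytic densities.

\subsection{Optimality of the exponent one-quarter}

Write $Q=[0,1]^d$. The norm of $\cC^\alpha$ is the supremum norm when
$\alpha=0$, and the supremum norm plus the $\alpha$-Hölder seminorm when
$0<\alpha\le1$.

\begin{theorem}[Rough sources]
\label{thm:rough}
Let $0\le\alpha<1$ and $\varepsilon>0$. Put $h_k=2^{-k!}$, and let
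$a_k=h_k^\alpha$ if $\alpha>0$ and $a_k=1/\log_2(1/h_k)$ if $\alpha=0$.
There are a probability density $f$ on $Q$ with
$\norm{f-1}_{\cC^\alpha}\le\varepsilon$, a constant $c>0$ and finitely
supported targets $\mu_k$, $\nu_k$ in $B(0,2)$ such that, for large $k$,
\[
 \begin{gathered}
 W_\infty(\mu_k,\nu_k)\le h_k^2,\\
 \norm{T_{\mu_k}-T_{\nu_k}}_{L^2(\rho)}^2\ge ca_kh_k,\qquad
 \Var_\rho(\phi_{\mu_k}-\phi_{\nu_k})^{1/2}\ge ca_kh_k.
 \end{gathered}
\]
\end{theorem}

We prove Theorem~\ref{thm:rough} in Section~\ref{sec:rough}. For
$\alpha=0$, it gives a single continuous density, as close to uniform as
we wish, for which neither the map exponent $1/4$ of~\cite{Merigot} nor
the potential exponent $1/2$ of~\cite{DM} can be increased, even if
$W_1$ is replaced by $W_\infty$.

The density has rough conditional barycentres. This is the obstruction
to linear potential stability found by Han and Zhu~\cite{HZ}. We
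quantify its effect at a finite scale and use it to move an interface
across which the map jumps.

\subsection{Hölder perturbations of log-concave sources}

The next theorem provides the matching stability estimates.

\begin{theorem}[Stability under Hölder perturbations]
\label{thm:holder}
Let $f_0$ be a log-concave probability density, bounded between two
positive constants on a convex body $\Omega$, and let $0<\alpha\le1$.
Consider probability measures $\rho=(1+g)f_0\dd x$ on $\Omega$ with
$\norm g_{\cC^\alpha}\le\varepsilon$, and targets $\mu$, $\nu$ in the
closed unit ball.
\begin{enumerate}
\item[(i)] If $1<p<\infty$ and $\alpha>(p-1)/(p+1)$, there are
$\varepsilon,C>0$ such that, for all such $\rho$, $\mu$, $\nu$,
\[
 \norm{T_\mu-T_\nu}_{L^2(\rho)}\le CW_p(\mu,\nu)^{p/(2p+2)}.
\]
\item[(ii)] If $0<\beta<\alpha$, there are $\varepsilon,C>0$ such that,
for all such $\rho$, $\mu$, $\nu$,
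\[
 \Var_\rho(\phi_\mu-\phi_\nu)^{1/2}\le CW_2(\mu,\nu)^{(1+\beta)/2}.
\]
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:holder} in Section~\ref{sec:holder}.

Let $\theta_*(p,\alpha)$ be the supremum of the exponents $\theta$ for
which all probability densities in some $\cC^\alpha$-neighbourhood of
the uniform density on $Q$ are $(p,\theta)$-stable.

\begin{corollary}[The critical exponent]
\label{cor:critical}
For $d\ge2$, $1\le p\le\infty$ and $0\le\alpha\le1$,
\[
 \theta_*(p,\alpha)
 =\min\Bigl\{\frac p{2p+2},\frac{1+\alpha}4\Bigr\},
\]
where the first term is $1/2$ if $p=\infty$.
\end{corollary}

\begin{proof}
If $p=1$ or $\alpha=0$, the lower bound is Mérigot's theorem. Otherwise,
apply Theorem~\ref{thm:holder}(i) with a finite $m\in(1,p]$ such that
$(m-1)/(m+1)<\alpha$, and use $W_m\le W_p$. The condition on $m$ is
equivalent to $m/(2m+2)<(1+\alpha)/4$, which gives the lower bound.

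For $\alpha<1$, Theorem~\ref{thm:rough} gives
$\theta_*\le(1+\alpha)/4$. The bound $\theta_*\le p/(2p+2)\le1/2$
comes from a three-atom example as in~\cite{OpenAI}. For the uniform
source on $[-1,1]^2$, the potentials $\max\{\abs{x_2},h\}$ and
$\max\{\abs{x_2},h+hx_1/2\}$ have gradient laws at $W_p$ distance at
most $h^{1+1/p}$. The squared $L^2$ distance between their gradients is
at least $h/4$.
\end{proof}

In the same sense, Theorems~\ref{thm:rough} and~\ref{thm:holder}(ii),
together with~\cite{DM}, show that the critical $W_2$ exponent for
potentials is $(1+\alpha)/2$ for $0\le\alpha<1$.

\subsection{An analytic source without one-third stability}

Theorem~\ref{thm:holder} might suggest that every smooth positive
density on a convex body is $(2,1/3)$-stable. This is false.

\begin{theorem}[Analytic counterexample]
\label{thm:smooth}
There are $K_0>0$ and $\theta_0<1/3$ with the following property. If
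$d\ge3$ and $K\ge K_0$, the probability measure on $Q$ with density
proportional to
\[
 \cosh\bigl(K(x_3-1/2)\bigr)
\]
is not $(2,\theta)$-stable for any $\theta>\theta_0$.
\end{theorem}

We prove Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}.

\begin{remark}[Consequences]
This source is a mixture of two log-concave measures. By the reverse
Poincaré inequality of~\cite[Section~4]{DM}, it also violates the
Brenier stability inequality of~\cite{LM}, that is, linear $W_2$
stability of potentials. For $d=3$, it is a marginal of the uniform
measure on the region under the graph of its density. Hence one-third
stability fails for the uniform measure on a bounded connected Lipschitz
domain in $\R^4$.
\end{remark}

We do not determine the optimal exponent over all smooth positive
densities, which lies in $[1/4,1/3)$ for $d\ge3$. We also leave open
whether it equals $1/3$ for $d=2$, and whether the supremum
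$\theta_*(2,\alpha)$ is attained for $0<\alpha\le1/3$.

\section{Optimality of the exponent one-quarter}
\label{sec:rough}

We cut the left half of a square into horizontal cells of height $h$.
Moving every other target atom by about $h^2$ tilts the cell boundaries
in alternating directions. To preserve mass, each boundary pivots about
its barycentre. If these barycentres also alternate, the resulting
changes in the potential all have the same sign and add up.

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
It suffices to treat $d=2$, since the remaining coordinates can be left
unused. Put $\xi=x_1-1/4$ and
\[
 f(x)=1+\xi\,w(x_2),\qquad
 w(s)=a\sum_{k\ge1}a_k\cos(\pi s/h_k).
\]
This lacunary series belongs to $\cC^\alpha$ and has mean zero on
$[0,1]$. For small $a>0$, $f$ is therefore a probability density with
$\norm{f-1}_{\cC^\alpha}\le\varepsilon$ and $1/2\le f\le3/2$.

Fix a small $\eta\in(0,1/12)$, and then take $k$ large. Write $h=h_k$,
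$n=1/h$, $A=aa_k$ and $\sigma=\eta h$. We have $h=o(A)$,
$\sum_{l>k}a_l=o(a_k)$ and $\sum_{l<k}a_l/h_l=o(a_k/h_k)$. Thus, for
every integer $j$,
\begin{equation}\label{eq:w}
 \begin{gathered}
 (-1)^j\bigl(w(jh)-w((j+1)h)\bigr)\ge A,\\
 \abs{w(s)-w(jh)}\le4\eta A\quad\text{if }\abs{s-jh}\le\sigma.
 \end{gathered}
\end{equation}

\emph{The targets.} Let $\phi=\max\{\phi_0,\phi_1\}$, where
\[
 \phi_0(x)=h\sum_{j=1}^{n-1}(x_2-jh)_+,\qquad
 \phi_1(x)=\phi_0(x)+x_1-\tfrac12.
\]
The measure $\mu=(\nabla\phi)_\#\rho$ has atoms $(0,jh)$ and $(1,jh)$,
$0\le j<n$, each of mass at least $h/4$. Define $\nu$ by moving $(0,jh)$
to $(\sigma h,jh)$ for every odd $j$. Then
$W_\infty(\mu,\nu)\le\eta h^2$.

The potential of $\nu$ is a maximum of affine functions, one for each
atom. Write it as $\psi=\max\{\psi_0,\psi_1\}$, where $\psi_0$ collects
the left atoms and $\psi_1$ the right atoms. The difference between the
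affine functions of the left atoms $j$ and $j-1$ is
$h(x_2-\lambda_j(x_1))$, with
\[
 \lambda_j(x_1)=jh+d_j+(-1)^j\sigma\xi,\qquad d_j\in\R.
\]
For $1\le j\le n-2$, the $j$th left cell lies in
$\{\lambda_j\le x_2\le\lambda_{j+1}\}$ and has mass at least $h/4$.
Hence $\lambda_{j+1}-\lambda_j\ge h/6$ somewhere on $[0,1]$. This
difference has slope $\pm2\sigma$, so it is positive throughout $[0,1]$.
The same reasoning applies on the right. Consequently, on $Q$,
\[
 \psi_0=c_0+h\sum_{j=1}^{n-1}(x_2-\lambda_j(x_1))_+,\qquad
 \psi_1=c_1+x_1-\tfrac12+h\sum_{j=1}^{n-1}(x_2-jh-e_j)_+
\]
for some constants $c_0$, $c_1$, $e_j$. Set
\[
 E=\rho\bigl(\{\psi_0>\psi_1\}\mathbin{\triangle}\{x_1<1/2\}\bigr).
\]
The maps differ by at least $1/2$ on this set, so
$E\le4\norm{T_\mu-T_\nu}_{L^2(\rho)}^2$. Since $\rho$ is
$(1,1/4)$-stable~\cite{Merigot}, we have $E\le C\sqrt\eta\,h$. We choose
$\eta$ so that $E\le h/16$.

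\emph{The positions of the cell boundaries.} Define the nondecreasing
function
\[
 G_j(b)=\rho\{x_1<\tfrac12,\ x_2>jh\}
       -\rho\{x_1<\tfrac12,\ x_2>jh+b+(-1)^j\sigma\xi\}.
\]
The left atoms of index at least $j$ have the same total mass under
$\mu$ and $\nu$, so $\abs{G_j(d_j)}\le E$. For $\abs b\le3h/4$,
\[
 G_j(b)=\int_{-1/4}^{1/4}\int_{jh}^{jh+b+(-1)^j\sigma\xi}
           \bigl(1+\xi w(s)\bigr)\dd s\dd\xi,
 \qquad G_j'(b)\ge\frac14.
\]
Thus $G_j$ has a zero $b_j$ with $\abs{b_j}\le\sigma/4$, and
$\abs{d_j-b_j}\le4E$. Likewise, $\abs{e_j}\le4E$. Inserting the second
bound in~\eqref{eq:w} into $G_j(b_j)=0$ gives
\[
 \frac{b_j}2+\frac{(-1)^j\sigma w(jh)}{96}=O(\eta\sigma A),
\]
with an absolute implied constant. If $\eta$ is small, the first bound
in~\eqref{eq:w} now yields
\begin{equation}\label{eq:drift}
 b_j+b_{j+1}\le-\sigma A/50.
\end{equation}

\emph{The central interface.} Put
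\[
 U_0(s)=c_0-h\sum_{jh<s}d_j,\qquad
 U_1(s)=c_1-h\sum_{jh<s}e_j,\qquad D=U_0-U_1.
\]
Each cell boundary has moved by less than $h$, and the tilts alternate.
Therefore $\psi_i-\phi_i=U_i(x_2)+O(h^2)$ uniformly on $Q$, and
\[
 \psi_0-\psi_1=D(x_2)-(x_1-\tfrac12)+O(h^2).
\]
Both $E$ and the oscillation of $D$ are $O(h)$. It follows that
$D=O(h)$ and
\begin{equation}\label{eq:E}
 \frac12\int_0^1\abs D\dd s-Ch^2\le E\le\frac32\int_0^1\abs D\dd s+Ch^2.
\end{equation}
For $0<s<1/2$, the interval $[s,s+1/2)$ contains $n/2$ of the points
$jh$. Grouping them in consecutive pairs and using~\eqref{eq:drift}, we
find
\[
 D(s+\tfrac12)-D(s)\ge\frac{\sigma A}{200}-4E,
 \qquad\text{hence}\qquad
 \int_0^1\abs D\dd s\ge\frac{\sigma A}{400}-2E.
\]
By~\eqref{eq:E}, $2E\ge\sigma A/800-Ch^2$. Since $h^2=o(\sigma A)$, this
proves the lower bound for the maps.

Finally, $\psi-\phi$ equals $U_0(x_2)+O(h^2)$ on $\{x_1<1/4\}$ and
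$U_1(x_2)+O(h^2)$ on $\{x_1>3/4\}$. For every constant $b$, we obtain
\[
 \int\abs{\psi-\phi-b}\dd\rho\ge\frac18\int_0^1\abs D\dd s-Ch^2
 \ge\frac E{12}-Ch^2.
\]
This proves the lower bound for the potentials.
\end{proof}

\section{Hölder perturbations of log-concave sources}
\label{sec:holder}

We use the duality argument for the linearized Monge--Ampère equation
from~\cite{LM,WW}. There are two estimates for the dual flux. The energy
estimate tolerates bounded perturbations of the density, and the
divergence estimate tolerates small Lipschitz perturbations. We extend
the latter below $L^2$ and then combine the two, one frequency of $g$ at
a time.

Until the last paragraph of this section, $\Omega$ is a smooth uniformly
convex domain, $f_0$ is smooth on $\overline\Omega$, and $g$ is smooth
on $\R^d$ with $\norm g_{\cC^\alpha(\R^d)}\le\varepsilon\le1/2$. Only
$\rho$ needs to have mass one. We write $\rho_0=f_0\dd x$ and
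$\norm\cdot_r$ for the norm of $L^r(\rho_0)$. Constants depend only on
$d$, the exponents, the bounds on $f_0$, and the radius of a ball about
the origin containing $\Omega$.

Let $\phi$ be smooth on $\overline\Omega$ with $H=D^2\phi\succ0$. On
$W^{1,2}(\Omega)$ modulo constants, set
\[
 X_\chi=H^{-1}\nabla\chi,\qquad
 \langle\chi,\zeta\rangle_H=\int X_\chi\cdot\nabla\zeta\dd\rho_0.
\]
For $q\in L^2(\rho_0)$ of mean zero, we write $\cL\chi=q$, or
$\chi=\cL^{-1}q$, if $\langle\chi,\zeta\rangle_H=\int q\zeta\dd\rho_0$
for all $\zeta$. By elliptic regularity, this means that
$\chi\in W^{2,2}(\Omega)$, that $-\diver(f_0X_\chi)=qf_0$, and that
$X_\chi$ is tangent to $\partial\Omega$. Our starting point is the
estimate
\begin{equation}\label{eq:L2}
 \norm{X_\chi}_2\le C\norm{\cL\chi}_2,
 \qquad\text{with $C$ independent of $\phi$}.
\end{equation}
It is due to Letrouit and Manole~\cite[Section~5]{LM}. For smooth $q$,
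it is also the case of~\cite[Lemma~9]{WW} in which the weight is
bounded, and it extends to $q\in L^2$ by density.

No uniform ellipticity is available for $\cL$. To go below $L^2$, we
replace the Calderón--Zygmund decomposition by an obstacle problem. This
idea was introduced for Riesz transforms by Ouyang, Spector and
Stockdale~\cite{OSS}; see also~\cite{CJLL}.

\begin{lemma}[Divergence estimate below $L^2$]
\label{lem:Lr}
For $1<r\le2$ and $\cL\chi\in L^2(\rho_0)$, we have
$\norm{X_\chi}_r\le C\norm{\cL\chi}_r$, with $C$ independent of $\phi$.
\end{lemma}

\begin{proof}
Put $q=\cL\chi$ and fix $\Lambda>0$. The convex functional
\[
 b\longmapsto\frac12\norm b_H^2+\int(\Lambda\abs b-qb)\dd\rho_0
\]
is coercive on $W^{1,2}(\Omega)$ because $q$ has mean zero. A minimizer
$b$ satisfies $\cL b=q-\tilde q$, where $\abs{\tilde q}\le\Lambda$ and
$\tilde q=\Lambda\operatorname{sgn}b$ on $\{b\ne0\}$. Since
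$b\in W^{2,2}$, its first and second derivatives vanish almost
everywhere on $\{b=0\}$. On that set, $\tilde q=q$ and
$X_\chi=X_{\cL^{-1}\tilde q}$.

Test the equation for $b$ with $\max\{-1,\min\{b/s,1\}\}$ and let
$s\downarrow0$. This gives
\[
 \Lambda\rho_0\{b\ne0\}\le\int_{\{b\ne0\}}\abs q\dd\rho_0.
\]
Hence $\norm{\tilde q}_1\le\norm q_1$ and
$\norm{\tilde q}_2^2\le\Lambda\norm q_1$. By~\eqref{eq:L2},
\[
 \rho_0\{\abs{X_\chi}>\Lambda\}
 \le\rho_0\{b\ne0\}+C\Lambda^{-2}\norm{\tilde q}_2^2
 \le C\Lambda^{-1}\norm q_1.
\]
We conclude by Marcinkiewicz interpolation with~\eqref{eq:L2}, after
composing the operator $q\mapsto X_{\cL^{-1}q}$ with subtraction of the
mean.
\end{proof}

For the next two lemmas, fix $0<\beta<\alpha$ and $1<r\le2$. Let $r'$ be
the conjugate exponent of $r$, and define $s\ge2$ and $p>1$ by
\begin{equation}\label{eq:exponents}
 \frac1s=\frac{1-\beta}2+\frac\beta{r'},\qquad
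 p=\frac{s(1+\beta)}2.
\end{equation}

\begin{lemma}[Flux estimate for the perturbed source]
\label{lem:perturbed}
If $\varepsilon$ is small enough, independently of $\phi$, the following
holds. Let $q\in L^2(\rho_0)$ have mean zero, and let $\chi$ solve
\begin{equation}\label{eq:dual}
 \int X_\chi\cdot\nabla\zeta\dd\rho=\int q\zeta\dd\rho_0
 \qquad\text{for all }\zeta\in W^{1,2}(\Omega).
\end{equation}
Then, for every vector field $v$,
\[
 \int\abs{X_\chi}\abs v\dd\rho
 \le C\norm{\cL^{-1}q}_H^{1-\beta}\norm q_r^\beta\,
     \norm[\big]{(\tr H^{-1})^{(1-\beta)/2}v}_s.
\]
\end{lemma}

\begin{proof}
For a bounded function $m$, define $K_m$ by
$\langle K_m\omega,\zeta\rangle_H=\int mX_\omega\cdot\nabla\zeta\dd\rho_0$.
Then $\norm{K_m\omega}_H\le\norm m_\infty\norm\omega_H$. If $m$ is
Lipschitz and $\cL\omega\in L^2$, testing with $m\zeta$ shows that
\[
 \cL K_m\omega=m\,\cL\omega-\nabla m\cdot X_\omega.
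\]
Differences of mollifications at dyadic scales give a decomposition
$g=\sum_{j\ge0}g_j$ with $\norm{g_j}_\infty\le C\varepsilon2^{-j\alpha}$
and $\norm{\nabla g_j}_\infty\le C\varepsilon2^{j(1-\alpha)}$. Put
$[\omega]=\norm\omega_H^{1-\beta}\norm{\cL\omega}_r^\beta$. By
Lemma~\ref{lem:Lr},
\begin{equation}\label{eq:frequency}
 [K_{g_j}\omega]\le C\varepsilon2^{-j(\alpha-\beta)}[\omega].
\end{equation}
Moreover, $\abs{X_\omega}\le(\tr H^{-1})^{1/2}\abs{H^{1/2}X_\omega}$.
Apply this to the factor $\abs{X_\omega}^{1-\beta}$, and use Hölder's
inequality with $(1-\beta)/2+\beta/r+1/s=1$. With Lemma~\ref{lem:Lr}, we
obtain
\begin{equation}\label{eq:pairing}
 \int\abs{X_\omega}\abs v\dd\rho
 \le C[\omega]\,\norm[\big]{(\tr H^{-1})^{(1-\beta)/2}v}_s.
\end{equation}
Equation~\eqref{eq:dual} reads $(I+K_g)\chi=\cL^{-1}q$. For small
$\varepsilon$, its solution is
\[
 \chi=\sum_{n\ge0}(-1)^n\sum_{j_1,\dots,j_n}
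       K_{g_{j_1}}\cdots K_{g_{j_n}}\cL^{-1}q,
\]
with absolute convergence in $\norm\cdot_H$. Estimate each term
by~\eqref{eq:pairing} and~\eqref{eq:frequency}. The resulting series is
geometric, with ratio
$C\varepsilon\sum_j2^{-j(\alpha-\beta)}\le1/2$ for small $\varepsilon$.
\end{proof}

It remains to control the weight $\tr H^{-1}$. We do so by smoothing
each particle of the target path at the scale of its own displacement.

\begin{lemma}[Integration along a target path]
\label{lem:path}
Let $\varepsilon$ be as in Lemma~\ref{lem:perturbed}. Let $q$ be smooth
on $\overline\Omega$ with $\rho_0$-mean zero, and suppose that
$\norm{\cL^{-1}q}_H\le N$ for every $\phi$ as above with
$\abs{\nabla\phi}\le2$. Then, for targets in the closed unit ball,
\[
 \abs[\Big]{\int q(\phi_\nu-\phi_\mu)\dd\rho_0}
 \le CN^{1-\beta}\norm q_r^\beta\,W_p(\mu,\nu)^{(1+\beta)/2}.
\]
\end{lemma}

\begin{proof}
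Let $(Y,Y')$ be a $W_p$-optimal coupling of $\mu$ and $\nu$, and put
$D=\abs{Y'-Y}$. Let $Z$ be independent of this pair, with a smooth
density supported in the unit ball. For $0<\eta<1/2$, define
\[
 Y_t=(1-t)Y+tY'+\sigma_tZ,\qquad \sigma_t=\eta+t(1-t)D.
\]
Then $\abs{Y_t}\le3/2+\eta$ and $\abs{\dot Y_t}\le2D$. Let $\mu_t$ be
the mixture of the law of $Y_t$ and the uniform law on $B(0,2)$, with
weights $1-\eta$ and $\eta$. Define $v_t$ by
$v_t\mu_t=(1-\eta)\E[\dot Y_t\delta_{Y_t}]$. The density of $\mu_t$ is
positive and smooth on $[0,1]\times\overline B(0,2)$. The field $v_t$ is
smooth, vanishes near the boundary, and satisfies
$\partial_t\mu_t+\diver(v_t\mu_t)=0$.

We use the same regularity results as~\cite[Lemma~10]{WW}. For smooth
positive densities on smooth uniformly convex domains, the Brenier
potential $\phi_t$ from $\rho$ to $\mu_t$ is smooth up to the boundary,
and its gradient is a diffeomorphism between the closed
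domains~\cite{TW}. After normalization, $t\mapsto\phi_t$ is a $\cC^1$
curve in $\cC^2(\overline\Omega)$~\cite[Corollary~3.5]{GS}.

Fix $t$, take $H=D^2\phi_t$, and let $\chi$ solve~\eqref{eq:dual}.
Differentiate the pushforward relation against the fixed test function
$\chi\circ(\nabla\phi_t)^{-1}$, whose gradient at $\nabla\phi_t(x)$ is
$X_\chi(x)$. This gives
\begin{equation}\label{eq:duality}
 \int q\dot\phi_t\dd\rho_0=\int X_\chi\cdot\nabla\dot\phi_t\dd\rho
 =\int X_\chi\cdot v_t(\nabla\phi_t)\dd\rho.
\end{equation}

The conjugate $\phi_t^*$ satisfies
$\tr H^{-1}=\Delta\phi_t^*(\nabla\phi_t)$, and $\nabla\phi_t^*$ takes
values in $\overline\Omega$. Integration by parts against the density of
$Z$ therefore gives $\E[\Delta\phi_t^*(Y_t)\mid Y,Y']\le C/\sigma_t$.
Put $b=s(1-\beta)/2$. By~\eqref{eq:exponents}, $b\le1$ and $s-b=p$. Two
applications of Jensen's inequality yield
\[
 \int\abs{v_t}^s(\Delta\phi_t^*)^b\dd\mu_t
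 \le\E\bigl[(2D)^s\bigl(\Delta\phi_t^*(Y_t)\bigr)^b\bigr]
 \le C\,\E[D^s\sigma_t^{-b}]
 \le\frac{CW_p(\mu,\nu)^p}{(t(1-t))^b}.
\]
By Lemma~\ref{lem:perturbed}, the absolute value of~\eqref{eq:duality}
is at most
\[
 CN^{1-\beta}\norm q_r^\beta\,W_p(\mu,\nu)^{(1+\beta)/2}
 \bigl(t(1-t)\bigr)^{-(1-\beta)/2},
\]
which is integrable on $(0,1)$. As $\eta\downarrow0$, the endpoints of
the path converge weakly to $\mu$ and $\nu$. By Arzelà--Ascoli and
uniqueness in Brenier's theorem, their potentials converge uniformly,
modulo constants, to $\phi_\mu$ and $\phi_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
For (i), choose $\beta$ with
$(p-1)/(p+1)<\beta<\min\{\alpha,p-1\}$, and define $r'$ by
\[
 \frac\beta{r'}=\frac{1+\beta}{2p}-\frac{1-\beta}2.
\]
The right-hand side lies in $(0,\beta/2)$, so $1<r<2$
and~\eqref{eq:exponents} holds with the given $p$.

Extend $\phi_\mu$ and $\phi_\nu$ to convex $1$-Lipschitz functions on
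$\R^d$, and put $u=\phi_\nu-\phi_\mu$. By convexity, the total variation
of $\nabla u$ on any ball is bounded in terms of $d$ and the radius.
For $0<\delta\le2$, mollify $\nabla u$ at scale $\delta$. Multiply the
result by a smooth cutoff that has compact support in $\Omega$, equals
one at distance at least $\delta$ from $\partial\Omega$, and has
gradient at most $C/\delta$. The boundary layer has volume at most
$C\delta$, so the resulting field $G$ satisfies
\[
 \norm{G-\nabla u}_1\le C\delta,\qquad
 \norm G_\infty+\norm{\diver G}_1\le C,\qquad
 \norm{\diver G}_\infty\le C/\delta.
\]
Set $q=-\diver G/f_0$. Then $\norm q_r\le C\delta^{-1/r'}$. Whenever
$\abs{\nabla\phi}\le2$, we also have
\[
 \int q\zeta\dd\rho_0=\int_\Omega G\cdot\nabla\zeta\dd x
 \le C\Bigl(\int_\Omega\Delta\phi\dd x\Bigr)^{1/2}\norm\zeta_H
 \le C\norm\zeta_H.
\]
Thus Lemma~\ref{lem:path} applies with $N=C$, and
\[
 \int_\Omega\abs{\nabla u}^2\dd x
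 \le C\delta+\int qu\dd\rho_0
 \le C\delta+C\delta^{-\beta/r'}W_p(\mu,\nu)^{(1+\beta)/2}.
\]
Since $1+\beta/r'=(1+\beta)(p+1)/(2p)$, the choice
$\delta=W_p(\mu,\nu)^{p/(p+1)}$ proves (i).

For (ii), take $r=2$, so that $p=1+\beta\le2$ in~\eqref{eq:exponents}.
If $\abs{\nabla\phi}\le2$, the probability measure proportional to
$e^{-\phi}$ on $\Omega$ is comparable to $\rho_0$. The Brascamp--Lieb
inequality~\cite{BL} for that measure gives
$\inf_{a\in\R}\norm{\zeta-a}_2\le C\norm\zeta_H$. Hence
Lemma~\ref{lem:path} applies to every smooth $q$ of mean zero, with
$N=C\norm q_2$. Taking the supremum over $\norm q_2\le1$ proves (ii).

To remove the smoothness assumptions, exhaust the interior of $\Omega$
by smooth uniformly convex domains. Mollify $-\log f_0$ and an extension
of $g$ to $\R^d$ with the same $\cC^\alpha$ norm. Then multiply $f_0$ by
a constant tending to one, so that the source has mass one. The
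constants above are uniform along this approximation, and the source
densities converge in $L^1$. Along a subsequence, the normalized
potentials converge locally uniformly and their gradients converge
almost everywhere. The limits are Brenier potentials for $\rho$, and
both estimates pass to the limit.
\end{proof}

\section{The analytic counterexample}
\label{sec:smooth}

The mass constraints of a semi-discrete transport problem are the
equations of an electrical network on its cells. Our source concentrates
near two opposite faces of the cube, so this network has two layers that
are almost insulated from each other. We arrange the cells so that a
current entering one layer and leaving the other must cross between them
three times. We then replace each crossing by a copy of the whole
arrangement with one quarter of its resistance. After $k$ steps, there
are $3^k$ crossings in series and the total resistance is still bounded.
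A small displacement of the target atom at each crossing acts as a
battery, and these voltages add.

\paragraph{The source}
It suffices to treat $d=3$. We choose a large number $L$, then a small
$\lambda>0$ depending on $L$, then a small $\kappa>0$ depending on both.
Put
\[
 \varepsilon=L^{-2},\qquad t=\lambda^2/4,\qquad
 I_0=[0,\varepsilon],\qquad I_1=[1-\varepsilon,1].
\]
Let $\gamma$ be the probability density on $[0,1]$ proportional to
$\cosh(K(z-1/2))$. For all large $K$,
\begin{equation}\label{eq:gamma}
 \int_{I_0}\gamma\dd z=\int_{I_1}\gamma\dd z\ge\frac13,\qquad
 \gamma\le\kappa\quad\text{on }(\varepsilon,1-\varepsilon).
\end{equation}
After an affine change of variables, and up to a normalizing constant
that we omit, the source is $\rho=\gamma(z)\dd x\dd z$ on
$\Omega=[-1/\lambda,1/\lambda]^2\times[0,1]$. Below, $c$ and $C$ are
absolute constants, $C_L$ depends only on $L$, and $C_*$ depends only on
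$L$, $\lambda$ and $K$. None depends on the number $k$ of steps.

\paragraph{The basic pattern}
Let $A_1$ and $A_2$ be the convex piecewise affine functions on $\R$
that vanish at zero and have successive slopes $-L$, $0$, $1$, $L+1$.
The breakpoints are $-1,0,L$ for $A_1$ and $-L,0,1$ for $A_2$. With
$\zeta_1=\varepsilon+z$ and $\zeta_2=\varepsilon+1-z$, write
\[
 \zeta_1A_1(x_1/\zeta_1)+\zeta_2A_2(x_2/\zeta_2)
 =\max_{1\le s\le16}m_s(x,z),
\]
where each $m_s$ is affine in $(x,z)$. At height $z$, the function $m_s$
is maximal on a rectangle $R_s(z)$ of a $4\times4$ grid. We number the
four bounded rectangles as
\[
 \begin{aligned}
 R_2&=[-\zeta_1,0]\times[0,\zeta_2],&
 R_3&=[0,L\zeta_1]\times[0,\zeta_2],\\
 R_1&=[-\zeta_1,0]\times[-L\zeta_2,0],\qquad&
 R_4&=[0,L\zeta_1]\times[-L\zeta_2,0].
 \end{aligned}
\]
The indices $s\le4$ are \emph{inner} and the others are \emph{outer}.
The slope in $x$ jumps by $1$ across a side shared by two inner
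rectangles, and by $L$ across a side shared by an inner and an outer
one. Since all jumps are at least one,
\begin{equation}\label{eq:gap}
 \max_{s'}m_{s'}(x,z)-m_s(x,z)\ge\dist(x,R_s(z)).
\end{equation}

\paragraph{The iteration}
For $s\le3$, let $p_s(z)$ be the centre of $R_s(z)$, which is affine in
$z$. Set $\Phi_0=0$, and let $\Phi_{k+1}$ be the maximum of the
functions
\[
 m_s+t\,\Phi_k\Bigl(\frac{x-p_s(z)}\lambda,z\Bigr)\quad(s\le3),\qquad
 m_s-\lambda z,\quad m_s-\lambda(1-z)\quad(s\ge4).
\]
Each $\Phi_k$ is convex. For small $\lambda$, induction gives
\begin{equation}\label{eq:Phi}
 \abs{\Phi_k(x,z)}\le C_L(1+\abs x),\qquad\abs{\nabla\Phi_k}\le C_L
 \qquad\text{on }\R^2\times[0,1].
\end{equation}

Fix $k\ge1$. For words $w$ in the letters $1,2,3$, define coordinates
$x_w$ and affine functions $M_w$ by $x_\emptyset=x$, $M_\emptyset=0$ and
\[
 x_{ws}=\frac{x_w-p_s(z)}\lambda,\qquad
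 M_{ws}=M_w+t^{\abs w}m_s(x_w,z).
\]
A word is a \emph{block} if $\abs w<k$ and a \emph{leaf} if $\abs w=k$.
Unfolding the recursion gives $\Phi_k=\max_i\ell_i$, with affine
functions $\ell_i$ indexed by the following \emph{nodes}. Each leaf $w$
is a node, with function $M_w$. Each block $w$ has, for every $s\ge4$, a
pair of nodes called its \emph{lower} and \emph{upper twins}, with
functions
\[
 M_w+t^{\abs w}\bigl(m_s(x_w,z)-\lambda z\bigr),\qquad
 M_w+t^{\abs w}\bigl(m_s(x_w,z)-\lambda(1-z)\bigr).
\]

Let $\cN_w$ be the set of nodes of all words beginning with $w$. For a
block $w$, it splits into sixteen \emph{groups}: group $s$ is $\cN_{ws}$
if $s\le3$, and a pair of twins if $s\ge4$. The \emph{boundary nodes} of
a block are its twins with outer index. A leaf is its own boundary node.
The \emph{exposed nodes} of a block $w$ are its twins and the boundary
nodes of $w1$, $w2$ and $w3$. There are at most $98$ of them.

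\paragraph{Perturbations}
For $v\ge0$ and real numbers $c_i$, consider
\[
 u_i(z)=c_i+v_iz,
\]
where $v_i=0$ for twins, and $v_i=(-1)^nv$ for a leaf containing the
letter $2$ exactly $n$ times. Let $P_i(u)\subset\Omega$ be the closed
convex cell on which $\ell_i+u_i$ is maximal. We call $u$
\emph{admissible} if, for every block $w$,
\begin{equation}\label{eq:admissible}
 \abs{u_i(z)-u_j(z')}\le\tfrac12\lambda t^{\abs w}
 \qquad\text{for }i,j\in\cN_w,\quad z,z'\in[0,1].
\end{equation}
In that case $\tau u$ is admissible for $0\le\tau\le1$.

\begin{lemma}[Geometry of the cells]
\label{lem:geometry}
There is $r=C_L\lambda^{1/2}$ such that the following holds for small
$\lambda$. Let $u$ be admissible, let $w$ be a block, and put
$Z_w=\{\abs{x_w}\le\lambda^{-1/2},\ 0\le z\le1\}$.
\begin{enumerate}
\item[(a)] The cylinder $Z_w$ lies in $\Omega$ and meets only cells of
$\cN_w$. In $Z_w$, the cells of group $s$ satisfy
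$\dist(x_w,R_s(z))\le r$. The cells of the inner groups lie in
$\{\abs{x_w}\le C_L\}\subset Z_w$, and all cells of $\cN_w$ lie in
$\{\abs{x_w}\le C_L/\lambda\}$.
\item[(b)] The cells of a pair of twins are separated by a horizontal
plane at a height in $[1/4,3/4]$, with the lower twin below it.
\item[(c)] If two distinct cells meet, their nodes either form a pair of
twins of a block, or are exposed nodes in different groups of a block.
\item[(d)] In the coordinates $(x_w,z)$, the cell of each exposed node
of $w$ contains a ball of radius $1/C_*$ lying in $Z_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the maximum of $\ell_i+u_i$ over group $s$, subtract $M_w$ and one
fixed $c_j$ with $j\in\cN_w$, and divide by $t^{\abs w}$.
By~\eqref{eq:Phi} and~\eqref{eq:admissible}, the result differs from
$m_s(x_w,z)$ by at most $C_L\lambda(1+\abs{x_w})$. On a cell of group
$s$, \eqref{eq:gap} therefore gives
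\[
 \dist(x_w,R_s(z))\le C_L\lambda(1+\abs{x_w}).
\]
This proves the distance bound in $Z_w$, and forces $\abs{x_w}\le C_L$
if $s$ is inner. We choose $\lambda$ so that
$\lambda^{1/2}\le r\le\varepsilon/10$.

The first assertion of (a) is clear for the empty word. For $s\le3$, the
cylinder $Z_{ws}$ is given by $\abs{x_w-p_s(z)}\le\lambda^{1/2}$. It
lies in $Z_w$, at distance more than $r$ from every rectangle other than
$R_s$, since all sides have length at least $\varepsilon$. The assertion
follows by induction. The last assertion of (a) holds for the empty word
by the choice of $\Omega$. For any other block, it holds because
$\cN_w$ is an inner group of the parent block.

The plane in (b) is $z=1/2+(c_i-c_j)/(2\lambda t^{\abs w})$, where $i$
is the lower twin and $j$ the upper twin. Thus (b) follows
from~\eqref{eq:admissible}.

For (c), take the longest word $w$ such that $\cN_w$ contains both
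nodes. They form a pair of twins of $w$ or lie in different groups of
$w$. A node of $\cN_{ws}$ that is not a boundary node of $ws$ belongs to
an inner group of $ws$. By (a), its cell meets only cells of $\cN_{ws}$.
Hence both nodes are exposed.

Finally, each $R_s(z)$ contains a disc of radius $\varepsilon/2$ within
distance $C_L$ of the origin, and its sides move with speed at most $L$
as $z$ varies. Part (d) follows from (a) and (b), applied to $w$ and to
those of its children that are blocks.
\end{proof}

\paragraph{The network}
Fix an admissible $u$. For a node $i$ in group $s$ of a block $w$,
\begin{equation}\label{eq:slopes}
 t^{-\abs w}\nabla_{x_w}(\ell_i-M_w)=\nabla_xm_s+O(C_L\lambda).
\end{equation}
The two twins of a pair have different slopes in $z$. Hence, for every
$\tau\in[0,1]$, the functions $\ell_i+\tau u_i$ have distinct gradients.
Their cells have nonempty interior by Lemma~\ref{lem:geometry}(d). For
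$i\ne j$, define a measure $\omega_{ij}=\omega_{ji}$ on $[0,1]$ by
\[
 \int\varphi\dd\omega_{ij}
 =\int_0^1\int_{P_i(\tau u)\cap P_j(\tau u)}
   \frac{\varphi(z)\gamma(z)}
        {\abs{\nabla(\ell_i+\tau u_i)-\nabla(\ell_j+\tau u_j)}}
   \dd\mathcal H^2\dd\tau.
\]
The derivative of the mass of a moving polytope is the integral over its
facets of the density times the normal velocity; see~\cite{KMT} for this
formula in semi-discrete transport. Integrating in $\tau$ gives
\begin{equation}\label{eq:mass}
 \rho(P_i(u))-\rho(P_i(0))=\sum_{j\ne i}\int(u_i-u_j)\dd\omega_{ij}.
\end{equation}

We join $i$ and $j$ by a \emph{lower}, a \emph{middle} and an
\emph{upper edge}. Their conductances are the masses that $\omega_{ij}$
gives to $I_0$, $(\varepsilon,1-\varepsilon)$ and $I_1$, and edges of
conductance zero are discarded. Each edge \emph{belongs to} the block
given by Lemma~\ref{lem:geometry}(c). By part (b) of that lemma, no
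lower edge ends at an upper twin, and no upper edge ends at a lower
twin. The network induced on $\cN_w$ is connected, because its cells
cover the convex set $Z_w$ and all have interior points there.

An edge belonging to $w$ is called \emph{weak} if it is
\begin{itemize}
\item a middle edge,
\item a lower edge with exactly one end in the union of groups $2$ and
$3$, or
\item an upper edge with exactly one end in the union of groups $1$ and
$2$.
\end{itemize}

\begin{lemma}[Conductances]
\label{lem:conductances}
For small $\lambda$, and then small $\kappa$, the edges belonging to any
block $w$ satisfy the following bounds, in units of $4^{\abs w}$.
\begin{enumerate}
\item[(a)] The weak edges have total conductance at most $C/L$. The
edges with an end in an inner group have total conductance at most $CL$.
\item[(b)] There are four edges of conductance at least $c$: a lower
edge from an outer group to group $1$, an upper edge from group $1$ to
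group $2$, a lower edge from group $2$ to group $3$, and an upper edge
from group $3$ to an outer group.
\item[(c)] The twelve lower boundary nodes of $w$ are joined in a cycle
by edges of conductance at least $c\lambda^{-1/2}/L$. The same holds for
the upper boundary nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $l=\abs w$. Suppose first that $i$ and $j$ lie in different groups
$s$ and $s'$. By the coarea formula, $\omega_{ij}$ has density
$\gamma(z)$ times the average over $\tau$ of
\begin{equation}\label{eq:slice}
 \frac{\text{length of the slice of $P_i(\tau u)\cap P_j(\tau u)$ at height $z$}}
      {\abs{\nabla_x\ell_i-\nabla_x\ell_j}}.
\end{equation}
We measure lengths in the coordinate $x_w$ and normalize slopes as
in~\eqref{eq:slopes}. This takes out the factor $(\lambda^2/t)^l=4^l$.
The denominator is then within a factor two of
$\abs{\nabla_xm_s-\nabla_xm_{s'}}\ge1$.

By Lemma~\ref{lem:geometry}(a), every slice has length at most
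$C_L/\lambda$. The face between a pair of twins has normalized area at
most $C_L/\lambda^2$ and normalized slope difference $2\lambda$.
By~\eqref{eq:gamma}, the middle edges thus have total conductance at
most $C_L\lambda^{-3}\kappa$. We choose $\kappa$ so that this is at most
$1/L$.

If $s$ or $s'$ is inner, the slice in~\eqref{eq:slice} is a segment
within distance $Cr$ of $R_s\cap R_{s'}$, and is empty if these
rectangles are disjoint. Its length is at most that of
$R_s\cap R_{s'}$ plus $Cr$. This gives the bound $CL$. For $z\in I_0$,
we have $\zeta_1\le2L^{-2}$ and $1\le\zeta_2\le2$. The horizontal sides
of $R_2\cup R_3$ then have length at most $C/L$. Its vertical sides have
length at most $2$, and the slope jumps by $L$ across them. Contacts at
corners contribute at most $Cr$. The lower weak edges therefore have
total conductance at most $C/L$. For $z\in I_1$, the same argument
applies to $R_1\cup R_2$, with the two directions exchanged. This
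proves (a).

For the lower bounds, let $J$ be a segment of a common side of $R_s$ and
$R_{s'}$. Suppose that it lies at distance at least $1/4$ from the ends
of that side and in $\{\abs{x_w}\le\lambda^{-1/2}/2\}$. Consider a
segment of length $4r$ orthogonal to $J$ and centred on it. By
Lemma~\ref{lem:geometry}(a), it meets only cells of groups $s$ and $s'$,
and it has one end in each group. It therefore contains a point common
to both groups. Projecting onto $J$, we see that the slices between the
two groups have total length at least $\abs J$. This holds for every
$\tau$, and at most $24^2$ pairs of nodes are involved.

For $z\in I_0$, take for $J$ the middle half of the left side of $R_1$,
and then of $R_2\cap R_3$. These sides have lengths at least $L$ and
$1$, and slope jumps $L$ and $1$. For $z\in I_1$, use $R_1\cap R_2$ and
the top side of $R_3$, with lengths at least $1$ and $L$, and slope
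jumps $1$ and $L$. Integrating in $z$ with~\eqref{eq:gamma} proves (b).
Consecutive outer rectangles share a half-line with slope jump at most
$L$. Taking $\abs J=\lambda^{-1/2}/4$ on it proves (c).
\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}[Amplification]
\label{lem:amplification}
The parameters $L$, $\lambda$, $\kappa$ can be chosen independently of
$k$ so that the following holds. Let $u$ be admissible, with
$\rho(P_i(u))=\rho(P_i(0))$ for all $i$. If $i_0$ and $i_1$ are the
lower and upper twins in an outer group of the empty word, then
\[
 c_{i_1}-c_{i_0}\ge\frac v2\Bigl(\frac{57}{20}\Bigr)^k.
\]
\end{lemma}

\begin{proof}
\emph{Resistances.} We claim that any two boundary nodes of $w$ are
joined by a path in $\cN_w$ of resistance at most $R\,4^{-\abs w}$,
where $R$ is an absolute constant. This is trivial for leaves. In a
block, Lemma~\ref{lem:conductances}(c) joins any two lower boundary
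nodes, or any two upper ones, by a path of resistance at most
$C_L\lambda^{1/2}4^{-\abs w}\le4^{-\abs w}$. To join a lower boundary
node to an upper one, use two such paths, the four edges of
Lemma~\ref{lem:conductances}(b), and one path through each child. By
induction, the resistance is at most $(2+4/c+3R/4)\,4^{-\abs w}$. The
claim holds with $R=8+16/c$.

\emph{Currents.} Let $\chi$ be the voltage of a unit current entering
the network at $i_0$ and leaving at $i_1$:
\begin{equation}\label{eq:voltage}
 \sum_{j\ne i}\omega_{ij}([0,1])(\chi_i-\chi_j)
 =\mathbf 1_{\{i=i_0\}}-\mathbf 1_{\{i=i_1\}}.
\end{equation}
For a nonempty word $w$, consider the edges joining $\cN_w$ to its
complement. They belong to the parent of $w$ and end at boundary nodes
of $w$. Let $F_w$ be the net current entering $\cN_w$ through the lower
ones, and $F_w'$ the net current leaving through the upper ones. Let
$S_w$ be the sum of the absolute currents in all these edges, and $N_w$
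the same sum over the middle ones. For the empty word, put $F=F'=1$,
$S=2$ and $N=0$. We prove by induction on $\abs w$ that
\begin{equation}\label{eq:induction}
 N_w\le\abs{F_w}/100,\qquad S_w\le C_0L\abs{F_w},
\end{equation}
for an absolute constant $C_0\ge2$ fixed below, and that
\begin{equation}\label{eq:children}
 (-1)^{s+1}F_{ws}/F_w\ge19/20\qquad(s=1,2,3)
\end{equation}
for every block $w$.

Suppose that a block $w$ satisfies~\eqref{eq:induction}. On $\cN_w$, the
function $\chi$ is the voltage created in the induced network by the
external currents. In a connected network, a unit current between two
nodes creates a voltage whose oscillation is their effective resistance.
This is at most the resistance of any path joining
them~\cite[Chapter~2]{LP}. Write the external currents as a
superposition of currents between lower boundary nodes, currents between
upper boundary nodes, and one current of size at most $\abs{F_w}+N_w$
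from a lower to an upper boundary node. We obtain
\[
 \osc_{\cN_w}\chi
 \le4^{-\abs w}\bigl(C_L\lambda^{1/2}S_w+R(\abs{F_w}+N_w)\bigr)
 \le2R\,4^{-\abs w}\abs{F_w},
\]
if $\lambda$ is small in terms of $L$ and $C_0$. By
Lemma~\ref{lem:conductances}(a), the weak edges of $w$ carry a total
absolute current of at most $C\abs{F_w}/L$. In particular,
\begin{equation}\label{eq:childbounds}
 N_{ws}\le C\abs{F_w}/L,\qquad\text{and likewise}\qquad
 S_{ws}\le C_1L\abs{F_w}.
\end{equation}
Here $C$ and $C_1\ge1$ are absolute and do not depend on $C_0$.

Write $\approx$ for equality up to $C\abs{F_w}/L$. Apply conservation of
current to the set of all lower twins of $w$. Within $\cN_w$, the only
edges leaving this set that are not weak are lower edges to group $1$.
All other lower edges entering group $1$ are weak. Therefore
\[
 \abs{F_{w1}-F_w}\le N_w+C\abs{F_w}/L.
\]
Conservation of current in each child, and the definition of weak edges,
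also give
\[
 F_{ws}'\approx F_{ws},\qquad F_{w1}'+F_{w2}'\approx0,\qquad
 F_{w2}+F_{w3}\approx0.
\]
Thus $F_{w1}\approx-F_{w2}\approx F_{w3}$, and~\eqref{eq:children} holds
if $L$ is large. With $C_0=2C_1$ and $L$ large, \eqref{eq:childbounds}
then gives~\eqref{eq:induction} for the three children. This completes
the induction.

\emph{Reciprocity.} The left-hand side of~\eqref{eq:mass} vanishes by
assumption. Multiply by $\chi_i$ and sum over $i$. The symmetry of
$\omega_{ij}$ and~\eqref{eq:voltage} give
\[
 c_{i_1}-c_{i_0}
 =\sum_{i\text{ a leaf}}v_i\sum_{j\ne i}(\chi_i-\chi_j)\int z\dd\omega_{ij}.
\]
For the leaf $i=w$, the inner sum differs from $F_w'$ by at most
$\varepsilon S_w+N_w$, and $\abs{F_w'-F_w}\le N_w$.
By~\eqref{eq:induction}, it differs from $F_w$ by at most
$(C_0/L+1/50)\abs{F_w}\le\abs{F_w}/2$. By~\eqref{eq:children} and the
choice of signs, $v_iF_w=v\abs{F_w}\ge v(19/20)^k$. Summing over the
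$3^k$ leaves proves the lemma.
\end{proof}

We now check that the exact solution of the perturbed transport problem
is admissible.

\begin{lemma}[Admissibility]
\label{lem:admissibility}
There is $\delta>0$, independent of $k$, with the following property.
For $v=\delta t^k3^{-k/2}$, one can choose the numbers $c_i$ so that $u$
is admissible and $\rho(P_i(u))=\rho(P_i(0))$ for all $i$.
\end{lemma}

\begin{proof}
By Kantorovich duality for the distinct atoms $\nabla\ell_i+v_ie_3$ with
masses $\rho(P_i(0))$, there is a vector $(c_i)$ that preserves all the
masses, and it minimizes
\[
 \mathcal B(u)=\sum_i\int_{P_i(0)}
   \Bigl(\max_j(\ell_j+u_j)-\ell_i-u_i\Bigr)\dd\rho
\]
for the given $v$. The integrand is nonnegative.

Compare with $u_i^0=v_iz$, which is admissible for small $\delta$. For
$u^0$, the integrand is at most $2v$. It is nonzero at a point of
$P_i(0)\cap P_j(u^0)$ only if $i\ne j$, one of $i$, $j$ is a leaf, and
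$\abs{\ell_i-\ell_j}\le2v$ there. Let $w$ be the parent of that leaf. By
Lemma~\ref{lem:geometry}(a), the point satisfies $\abs{x_w}\le C_L$, and
$i$, $j$ lie in different groups of $\cN_w$, which has $29$ nodes.
By~\eqref{eq:slopes}, such points have mass at most
$C_*\lambda^{2k}vt^{-k}$ for each of the $3^{k-1}$ parents. Hence the
minimizer satisfies
\begin{equation}\label{eq:B}
 \mathcal B(u)\le C_*3^k\lambda^{2k}v^2t^{-k}=C_*\delta^2(t\lambda^2)^k.
\end{equation}

Let $w$ be any block and put $l=\abs w$. Let $i$, $j$ be exposed nodes
of $w$ whose unperturbed cells have a common point. Order them so that
$u_j-u_i=bt^l$ at this point, with $b\ge0$. The function
$t^{-l}(\ell_j+u_j-\ell_i-u_i)$ equals $b$ there and is $C_*$-Lipschitz
in $(x_w,z)$. In these coordinates, the convex set $P_i(0)$ has diameter
at most $C_*$ and contains a ball of radius $1/C_*$. Contracting this
ball towards the common point gives a ball in $P_i(0)$ of radius
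$\min\{b,1\}/C_*$ on which the function is at least $b/2$. Therefore
\[
 \mathcal B(u)\ge C_*^{-1}\min\{b,1\}^4(t\lambda^2)^l.
\]
By~\eqref{eq:B}, $b\le C_*\delta^{1/2}$ if $\delta$ is small.

The exposed nodes of $w$ are connected by such pairs. Indeed, the
unperturbed network on $\cN_w$ is connected, and its edges between
different groups join exposed nodes. Within one group, the exposed nodes
are connected by the contacts between twins and by
Lemma~\ref{lem:conductances}(c) applied to the child. Each $u_i$ varies
by at most $v\le\delta t^l$ on $[0,1]$. It follows that all values of
$u_i$ at the exposed nodes of $w$ lie in an interval of length
$C_*\delta^{1/2}t^l$.

A boundary node of a nonempty block is exposed both for that block and
for its parent. Summing a geometric series over the descendants of $w$,
we find that the values of $u_i$ on all of $\cN_w$ lie in an interval of
length $C_*\delta^{1/2}t^l$. This gives~\eqref{eq:admissible} for small
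$\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix $L$, $\lambda$, $\kappa$ as in Lemma~\ref{lem:amplification}, and
choose $K_0$ so that~\eqref{eq:gamma} holds for $K\ge K_0$. Let $u$ be
given by Lemma~\ref{lem:admissibility}. Let $\mu_k$ and $\nu_k$ be the
gradient laws of the convex functions $\Phi_k$ and
$\max_i(\ell_i+u_i)$. By~\eqref{eq:Phi}, they lie in a ball independent
of $k$.

The measure $\nu_k$ is obtained from $\mu_k$ by moving the atom of each
leaf a distance $v$. By Lemma~\ref{lem:geometry}(a), these atoms have
total mass at most $C_*3^k\lambda^{2k}$. Thus
\[
 W_2(\mu_k,\nu_k)^2\le C_*v^23^k\lambda^{2k}\le C_*b^k,
 \qquad b=t^2\lambda^2=\frac{\lambda^6}{16}.
\]
The plane between the twins $i_0$ and $i_1$ of
Lemma~\ref{lem:amplification} moves by $(c_{i_1}-c_{i_0})/(2\lambda)$
and stays at a height in $[1/4,3/4]$. At each such height,
Lemma~\ref{lem:geometry}(a) gives a region of area at least $c$ that is
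occupied by this pair for both potentials. Between the two positions of
the plane, the maps differ by $2\lambda e_3$ on that region. Hence
\[
 \norm{T_{\mu_k}-T_{\nu_k}}_{L^2(\rho)}^2
 \ge\frac v{C_*}\Bigl(\frac{57}{20}\Bigr)^k\ge\frac{a^k}{C_*},
 \qquad a=\frac{57}{80\sqrt3}\lambda^2.
\]
Since $\bigl(57/(80\sqrt3)\bigr)^3>0.069>1/16$, we have $b<a^3<1$. The
number $\theta_0=\log a/\log b$ is therefore less than $1/3$, and it
does not depend on $K$. For every $\theta>\theta_0$,
\[
 \frac{\norm{T_{\mu_k}-T_{\nu_k}}_{L^2(\rho)}}{W_2(\mu_k,\nu_k)^\theta}
 \longrightarrow\infty\qquad\text{as }k\to\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berman}
R.~J. Berman.
Convergence rates for discretized Monge--Ampère equations and
quantitative stability of optimal transport.
\emph{Found. Comput. Math.} 21 (2021).

\bibitem{BL}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Prékopa--Leindler theorems,
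including inequalities for log concave functions, and with an
application to the diffusion equation.
\emph{J. Funct. Anal.} 22 (1976).

\bibitem{Brenier}
Y.~Brenier.
Polar factorization and monotone rearrangement of vector-valued
functions.
\emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem{CJLL}
R.~Chen, R.~Jiang, B.~Li and H.-Q. Li.
The Coulhon--Duong conjecture for the Riesz transform on complete
Riemannian manifolds.
arXiv:2609.23503, 2026.

\bibitem{DM}
A.~Delalande and Q.~Mérigot.
Quantitative stability of optimal transport maps under variations of the
target measure.
\emph{Duke Math. J.} 172 (2023).

\bibitem{GS}
A.~González-Sanz and S.~Sheng.
Linearization of Monge--Ampère equations and data science applications.
Preprint, 2024.

\bibitem{HZ}
B.-X. Han and Z.-N. Zhu.
The coupled Bochner method in optimal transport.
arXiv:2611.40681, 2026.

\bibitem{KMT}
J.~Kitagawa, Q.~Mérigot and B.~Thibert.
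Convergence of a Newton algorithm for semi-discrete optimal transport.
\emph{J. Eur. Math. Soc.} 21 (2019).

\bibitem{Letrouit}
C.~Letrouit.
Unstable optimal transport maps.
\emph{C. R. Math.} 364 (2026), 333--344.

\bibitem{LM}
C.~Letrouit and T.~Manole.
Sharp stability of Brenier potentials and its link to Poincaré
inequalities.
arXiv:2610.37659, 2026.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{Merigot}
Q.~Mérigot.
Sharp stability of Brenier maps via quantitative regularity of
potentials.
HAL preprint hal-05616391, 2026.

\bibitem{MDC}
Q.~Mérigot, A.~Delalande and F.~Chazal.
Quantitative stability of optimal transport maps and linearization of
the 2-Wasserstein space.
\emph{AISTATS}, PMLR 108 (2020), 3186--3196.

\bibitem{OpenAI}
OpenAI.
Sharp one-third stability of Brenier maps.
Preprint, \texttt{github.com/openai/math}, 2026.

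\bibitem{OSS}
Y.~Ouyang, D.~Spector and C.~B. Stockdale.
A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform
on $\R^n$.
arXiv:2608.18068, 2026.

\bibitem{Ruan}
Y.~Ruan.
Sharp potential and Brenier map $W_2$-stability for log-concave sources.
arXiv:2610.39272, 2026.

\bibitem{TW}
N.~S. Trudinger and X.-J. Wang.
On the second boundary value problem for Monge--Ampère type equations
and optimal transportation.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 8 (2009).

\bibitem{WW}
S.~Wang and X.~Wang.
One-third Hölder stability of optimal transport maps from log-concave
sources.
arXiv:2611.05534, 2026.

\bibitem{WWreg}
S.~Wang and X.~Wang.
Quantitative stability of optimal transport via regularization.
arXiv:2610.09640, 2026.

\end{thebibliography}

\end{document}
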